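\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bs}{Bs}

\title{Galois groups of rational curves on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

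\begin{document}

\begin{abstract}
The Galois group of the 27 lines on a cubic surface has been known to be small since the work of Jordan. Harris proved that for lines on hypersurfaces of higher dimension it is the full symmetric group. We prove the same for rational curves of higher degree. Our theorem covers every finite count of rational normal curves of degree at least two on a general complete intersection of dimension at least four, apart from intersections of quadrics. It also covers the smooth rational curves of each degree at most seven on a general quintic threefold. In particular, the $609250$ conics and the $317206375$ twisted cubics on the quintic have full symmetric Galois group. The proofs rest on a general criterion which needs no double transitivity argument and which applies in the presence of symmetry. For an arbitrary finite group $G$, we use it to show that the Galois group of the $G$-independent rational curves on a $G$-symmetric hypersurface is the centralizer of $G$, up to an abelian quotient.
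\end{abstract}

\maketitle

\section{Introduction}

An enumerative problem has a Galois group, which records the algebraic relations among its solutions. For the lines on a cubic surface this group is $W(E_6)$, a small subgroup of $S_{27}$ \cite{Jordan,Harris}. Harris showed that nothing similar happens in higher dimension: for $n\ge4$, the lines on a general hypersurface of degree $2n-3$ in $\PP^n$ have full symmetric Galois group \cite{Harris}. The first case is that of the $2875$ lines on a quintic threefold. Hashimoto and Kadets extended this to linear spaces on complete intersections, showing that the group contains the alternating group outside the classical exceptions \cite{HK}. In another direction, Brazelton, Landi and Raman computed the Galois groups of lines on symmetric cubic surfaces and of bitangents to symmetric plane quartics \cite{BLR}. They found that the group is usually the centralizer of the symmetry, and that any symmetry makes these two problems solvable.

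Lines are only the first term of a sequence. A general quintic threefold also contains $609250$ conics \cite{Katz} and $317206375$ twisted cubics \cite{COGP,ES}. More generally, on a complete intersection $X\subset\PP^n$ of dimension $r=n-c$ and degrees $2\le d_1\le\dots\le d_c$, one expects finitely many rational curves of degree $e$ when
\begin{equation}\label{eq:vdim}
(n+1-d_1-\dots-d_c)\,e+r-3=0 .
\end{equation}
To our knowledge, the Galois groups of these problems have not been determined for $e\ge2$.

Harris's method has two steps: prove double transitivity, and find a transposition. Both become difficult for curves. The first calls for an analysis of all the ways in which two curves can meet. The second calls for a variety on which two curves collide while all the others, including those which may have degenerated, remain simple. We avoid the first step altogether, and reduce the second to a calculation along a single general curve.

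\begin{introtheorem}[Theorems \ref{thm:ci} and \ref{thm:quintic}]\label{thm:A}
In each of the following cases the curves form a nonempty finite set, and their Galois group is the full symmetric group.
\begin{enumerate}
\item The rational normal curves of degree $e\ge2$ on a general complete intersection satisfying \eqref{eq:vdim}, with $r\ge4$ and $d_c\ge3$.
\item The smooth rational curves of degree $e$ on a general quintic threefold, for $2\le e\le7$.
\end{enumerate}
\end{introtheorem}

Here a rational normal curve of degree $e$ is a smooth rational curve of degree $e$ spanning a $\PP^e$. For hypersurfaces in case (1), these are all the smooth rational curves of degree $e$. Together with Harris's theorem, this determines the Galois group of every count \eqref{eq:vdim} of smooth rational curves on a hypersurface, except on the quintic threefold in degrees $e\ge8$. Theorem \ref{thm:sections} gives a version for hypersurface sections of other smooth projective varieties.

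The general criterion concerns the zeros of a section of a vector bundle. We allow a finite group $G$ to act freely on the problem. If there are $q$ orbits of solutions, the Galois group then lies in the centralizer $G\wr S_q$ of $G$.

\begin{introtheorem}[Theorem \ref{thm:criterion}]\label{thm:B}
Consider a linear enumerative problem satisfying conditions (H1)--(H4) of Section \ref{sec:criterion} at a general point. If $G$ is trivial, its Galois group is $S_q$. For arbitrary $G$ and $q\ge3$, its Galois group is a normal subgroup of $G\wr S_q$, and the quotient is a quotient of $G^{\mathrm{ab}}$.
\end{introtheorem}

Let $G$ act linearly on $\PP^n=\PP(A)$. We call a curve \emph{$G$-independent} if the linear spans of its $|G|$ translates are linearly independent.

\begin{introtheorem}[Theorem \ref{thm:equivariant}]\label{thm:C}
Let $e\ge1$ and $(n+1-d)e+n-4=0$. Suppose that $A$ contains $j(e+1)$ copies of the regular representation, where $j\ge3$. Then the $G$-independent rational normal curves of degree $e$ on the hypersurface of a general $G$-invariant form of degree $d$ make up finitely many orbits, say $q$, and $q\ge j$. Their Galois group is a normal subgroup of $G\wr S_q$, and the quotient is a quotient of $G^{\mathrm{ab}}$.
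\end{introtheorem}

So the centralizer is the exact answer when $G$ is perfect. For $j\ge5$ the problem is unsolvable, whatever the group $G$.

Several cases remain open. We do not treat the quintic in degrees $e\ge8$, the other four Calabi--Yau complete intersection threefolds, or intersections of quadrics. We also do not compute the abelian quotient in Theorem \ref{thm:C}.

\subsection*{Related work}
See \cite{SY} for a survey of Galois groups in enumerative geometry. Yahl used certified computation to find transpositions in a range of problems about linear spaces \cite{Yahl}. The monodromy of rational curves on certain K3 surfaces is computed in \cite{Bouyer,Zhan}. The block system generated by transpositions, which we use in Section \ref{sec:criterion}, is also the main tool of \cite{BBBY}, where a cover is compared with its restrictions. Two of our ingredients are classical. Lemma \ref{lem:line} is a special case of the theorem that a formal neighbourhood of a line determines the function field of projective space \cite{HM}. The use of the dual variety in Proposition \ref{prop:inertia} is modelled on tangency arguments for secant varieties, as in \cite{CC}.

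\subsection{Overview}
Section \ref{sec:covers} explains how one line can control a cover of projective space, and Section \ref{sec:criterion} proves the criterion. Section \ref{sec:curves} translates its hypotheses into statements about the normal bundle of a rational curve. We treat complete intersections in Section \ref{sec:ci}, the quintic in Section \ref{sec:quintic}, and symmetric hypersurfaces in Section \ref{sec:equivariant}. Section \ref{sec:radicals} discusses radicals. A vanishing theorem needed for the quintic is proved in Appendix \ref{app}.

\subsection{Notation and conventions}
We work over $\C$. We write $\PP(V)$ for the space of lines in $V$, and $\Bs(V)$ for the common zero set of a space of sections. On a smooth rational curve, $\cO(a)$ is the line bundle of degree $a$. The Galois group of a problem on complete intersections is taken over the space of coefficients of the defining equations. In the terminology of \cite{BLR}, it is the parameter-level monodromy group.

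\section{Covers of projective space}\label{sec:covers}

Let $f\colon Y\to\PP^k$ be a dominant, generically finite morphism from an irreducible variety. The Galois group of the normal closure of $\C(Y)/\C(\PP^k)$ agrees with the monodromy group $\Mon(f)$, as a permutation group of a general fiber \cite{Harris}. An irreducible hypersurface $\Delta\subset\PP^k$ determines a conjugacy class in $\Mon(f)$, its \emph{local monodromy}.

\begin{lemma}\label{lem:line}
Let $\pi\colon Z\to\PP^k$ be finite and surjective, with $Z$ irreducible. Suppose that some line $\ell\subset\PP^k$ has a lift to $Z$ along which $\pi$ is \'etale. Then $\pi$ has degree one.
\end{lemma}

\begin{proof}
The map $\pi$ is injective on the lift, which is compact, and is a local isomorphism along it. So $\pi$ has a holomorphic section over a Euclidean neighbourhood of $\ell$. This neighbourhood contains a general line $\ell'$. By Bertini's theorem $\pi^{-1}(\ell')$ is irreducible. It has a section over $\ell'$, so it has degree one.
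\end{proof}

\begin{proposition}\label{prop:line}
Let $f\colon Y\to\PP^k$ be a dominant morphism from a smooth irreducible variety. Call a curve in $Y$ a \emph{line} if $f$ maps it isomorphically onto a line.
\begin{enumerate}
\item If $f$ is smooth along a line, then its general fiber is irreducible.
\item Suppose that $f$ is generically finite. Let $\Delta\subset\PP^k$ be an irreducible hypersurface, and let $\Gamma\le\Mon(f)$ be the normal subgroup generated by its local monodromy. There is a dense open subset $\Delta^\circ\subset\Delta$ with the following property. If $Y$ contains a line along which $f$ is \'etale away from $f^{-1}(\Delta^\circ)$, then $\Gamma$ is transitive.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi\colon Z\to\PP^k$ be the normalization of $\PP^k$ in a finite subextension of $\C(Y)/\C(\PP^k)$. Since $Y$ is normal, $f$ factors through $Z$. Suppose that $f$ is smooth at $y$, and let $z\in Z$ be the image of $y$. A local holomorphic section of $f$ through $y$ gives a local section of $\pi$ through $z$. The germ $(Z,z)$ is irreducible by normality, so $\pi$ is \'etale at $z$.

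For (1), take the algebraic closure of $\C(\PP^k)$ in $\C(Y)$. By Lemma \ref{lem:line} it equals $\C(\PP^k)$, so the generic fiber of $f$ is geometrically irreducible.

For (2), take the subextension corresponding to the set of $\Gamma$-orbits in a general fiber. The local monodromy of $\Delta$ acts trivially on this set, so $\pi$ is \'etale over a dense open subset $\Delta^\circ\subset\Delta$. Given a line as in the statement, $\pi$ is \'etale along its image in $Z$. Hence $\pi$ has degree one, and there is only one orbit.
\end{proof}

\section{Linear enumerative problems}\label{sec:criterion}

\begin{setup}\label{setup:linear}
Let $M$ be a smooth irreducible quasi-projective variety of dimension $m\ge2$. Let $E$ be a vector bundle of rank $m$ on $M$, and let $V$ be a finite-dimensional vector space with a surjection $V\otimes\cO_M\to E$. Let a finite group $G$ act freely on $M$ and compatibly on $E$, so that all sections coming from $V$ are invariant. We call this a \emph{linear enumerative problem}.

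Put $\Lambda_x=\{s\in V: s(x)=0\}$. The incidence variety
\[
Y=\{(x,[s])\in M\times\PP(V): s\in\Lambda_x\}
\]
is a projective bundle over $M$, of the same dimension as $\PP(V)$. Let $f\colon Y\to\PP(V)$ be the projection.
\end{setup}

Each $s\in\Lambda_x$ has a derivative $d_xs\colon T_xM\to E_x$. We set
\[
\delta_x(s)=\det d_xs,\qquad R_x=\{\delta_x=0\}\subset\Lambda_x,\qquad
L_{x,\xi}=\{s\in\Lambda_x:\xi\circ d_xs=0\}\quad(\xi\in E_x^*).
\]
We regard subspaces of the tangent space to $\PP(V)$ at $[s]$ as subspaces of $V$ containing $s$. Then
\begin{equation}\label{eq:df}
\operatorname{im} df_{(x,[s])}=\{t\in V: t(x)\in\operatorname{im}d_xs\}\supset\Lambda_x .
\end{equation}
In particular, $f$ is \'etale at $(x,[s])$ exactly when $\delta_x(s)\ne0$.

Consider the following conditions on a general point $x\in M$.
\begin{itemize}
\item[(H1)] The polynomial $\delta_x$ on $\Lambda_x$ is irreducible.
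\end{itemize}
Under (H1), the map $f$ is dominant and generically finite. Moreover, $\delta_x$ has nonzero differential at a general $s\in R_x$, so $d_xs$ has corank one. Let $v_s$ span its kernel, and let $\xi_s\in E_x^*$ span the annihilator of its image.
\begin{itemize}
\item[(H2)] The map $R_x\dashrightarrow\PP(E_x^*)$, $s\mapsto[\xi_s]$, is dominant.
\item[(H3)] For general $s\in R_x$, there is $\kappa\in\Lambda_x$ with $d_x\kappa=0$ whose Hessian satisfies $\xi_s(d_x^2\kappa(v_s,v_s))\ne0$.
\item[(H4)] For general $\xi\in E_x^*$, every $x'\in M$ with $L_{x,\xi}\subset\Lambda_{x'}$ lies in the orbit $Gx$.
\end{itemize}

The zeros of a general section form a free $G$-set $\Sigma$, with $q$ orbits. Monodromy commutes with $G$, so $\Mon(f)\le\operatorname{Aut}_G(\Sigma)\cong G\wr S_q$.

\begin{theorem}\label{thm:criterion}
In Setup \ref{setup:linear}, assume (H1)--(H4). If $G$ is trivial, then $\Mon(f)=S_q$. If $q\ge3$, then $\Mon(f)$ contains the kernel of the homomorphism
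\[
G\wr S_q\to G^{\mathrm{ab}},\qquad (g_1,\dots,g_q;\sigma)\mapsto g_1\cdots g_q .
\]
\end{theorem}

A \emph{$G$-transposition} is an involution in $\operatorname{Aut}_G(\Sigma)$ which exchanges two orbits and fixes every other point. By (H1), the ramification divisor of $f$ has exactly one component $R$ dominating $M$.

\begin{proposition}\label{prop:inertia}
Under (H1)--(H4), the closure $\Delta$ of $f(R)$ is a hypersurface, and its local monodromy is a $G$-transposition.
\end{proposition}

\begin{proof}
Let $(x,[s])\in R$ be general, and write $v=v_s$ and $\xi=\xi_s$. The zero scheme of $s$ has length two at $x$ if and only if $\xi(d_x^2s(v,v))\ne0$. Adding a multiple of $\kappa$ to $s$ does not change $d_xs$, so (H3) shows that this holds for general $s\in R_x$. Thus $f$ is quasi-finite of local degree two at $(x,[s])$, and $\Delta$ is a hypersurface. By \eqref{eq:df}, the tangent hyperplane to $\Delta$ at $[s]$ is the kernel of the linear form $\eta\colon t\mapsto\xi(t(x))$.

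We must account for all ramification over $[s]$, including ramification at infinity. The surjection $V\otimes\cO_M\to E$ defines a map from $M$ to a Grassmannian. Choose a smooth compactification $\overline M$ to which this map extends. We obtain a quotient bundle $\overline E$ of $V\otimes\cO_{\overline M}$ and a proper, generically finite morphism $\overline f\colon\overline Y\to\PP(V)$. Formula \eqref{eq:df} remains valid for $\overline f$.

Consider the map from the total space of the dual bundle
\[
\gamma\colon\overline E^*\to V^*,\qquad \gamma(x',\xi')(t)=\xi'(t(x')).
\]
The annihilator of the image of $d\gamma$ at $(x',\xi')$ is $L_{x',\xi'}$. The fiber of the map in (H2) over the general point $[\xi]$ is a nonempty open subset of $L_{x,\xi}$. Hence
\[
\dim L_{x,\xi}=(\dim\Lambda_x-1)-(m-1)=\dim V-2m .
\]
So $\gamma$ has rank $2m=\dim\overline E^*$ at a general point, and is generically finite onto its image $S$. By (H2), we may regard $\eta=\gamma(x,\xi)$ as a general point of $S$. Consequently, every point $(x',\xi')$ of $\gamma^{-1}(\eta)$ has $x'\in M$, and the image of $d\gamma$ there is $T_\eta S$. For such a point,
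\[
L_{x,\xi}=(T_\eta S)^\perp=L_{x',\xi'}\subset\Lambda_{x'},
\]
and (H4) gives $x'\in Gx$.

Now let $(x',[s])$ be any point at which $\overline f$ is not \'etale. Since $[s]$ is general in $\Delta$, this is a general point of a component of the ramification divisor which dominates $\Delta$. By generic smoothness, the image of $d\overline f$ at this point contains the hyperplane $\ker\eta$, and hence equals it. By \eqref{eq:df}, the form $\eta$ vanishes on $\Lambda_{x'}$. So $\eta=\gamma(x',\xi')$ for some $\xi'$, and therefore $x'\in Gx$.

The local monodromy of $\Delta$ thus exchanges the two zeros near each point $gx$, and fixes all the others. The two zeros near $x$ lie in different orbits, because $G$ acts freely. This is a $G$-transposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\Gamma$ and $\Delta^\circ$ be as in Proposition \ref{prop:line}(2). Take $x$ general. The form $\delta_x$ is irreducible of degree $m\ge2$, so $\dim\PP(\Lambda_x)\ge2$. The points of $\PP(R_x)$ which do not lie over $\Delta^\circ$ form a subset of codimension at least two in $\PP(\Lambda_x)$. A general line in $\{x\}\times\PP(\Lambda_x)$ avoids them. Hence $\Gamma$ is transitive on $\Sigma$. By Proposition \ref{prop:inertia}, it is generated by $G$-transpositions. If $G$ is trivial, it follows that $\Gamma=S_q$.

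Suppose that $q\ge3$. Choose $G$-transpositions in $\Gamma$ forming a spanning tree on the set of orbits, and choose base points $o_1,\dots,o_q$ of the orbits which they permute. These transpositions generate a copy of $S_q$. Let $\tau_{ij}(g)$ be the $G$-transposition taking $o_i$ to $go_j$. The set $H=\{g:\tau_{ij}(g)\in\Gamma\}$ is independent of $i\ne j$. It is a subgroup, since
\[
\tau_{23}(h)\,\tau_{12}(g)\,\tau_{23}(h)=\tau_{13}(gh).
\]
Every generator of $\Gamma$ preserves $\bigcup_iHo_i$, so $H=G$ by transitivity. Therefore $\Gamma$ contains $S_q$ and all elements $(g,g^{-1},1,\dots,1)$. These generate the stated kernel.
\end{proof}

\section{Rational curves and their normal bundles}\label{sec:curves}

\subsection{A determinant on the projective line}
Let $N=\bigoplus_i\cO(a_i)$ be a bundle on $\PP^1$, and let $b\ge2$. Assume that
\begin{equation}\label{eq:split}
\sum_i(a_i+1)=b+1,\qquad 0\le a_i+1\le\lfloor b/2\rfloor\quad\text{for all }i.
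\end{equation}
Note that at least three of the $a_i$ are nonnegative. Put
\[
T=H^0(N),\qquad U=H^0(\cO(b)),\qquad J=\Hom(N,\cO(b)).
\]
Each $\varphi\in J$ induces a map $T\to U$ between spaces of dimension $b+1$. Let $\delta(\varphi)$ be its determinant. For $\xi\in U^*$, let $L_\xi=\{\varphi\in J:\xi(\varphi(T))=0\}$.

\begin{lemma}\label{lem:P1}
Assume \eqref{eq:split}.
\begin{enumerate}
\item The polynomial $\delta$ is irreducible.
\item The map $\{\delta=0\}\dashrightarrow\PP(T)\times\PP(U^*)$, which records the kernel and the annihilator of the image, is dominant.
\item There is a dense open subset $\Omega\subset\PP(U^*)$ such that, for all $[\xi]\in\Omega$ and all nonzero $v\in T$, the subspace $L_\xi$ has codimension $b+1$ and
\[
\dim\{\varphi(v):\varphi\in L_\xi\}\ge b-2\max_ia_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre duality, a nonzero $\xi\in U^*$ is the class of a nonsplit extension
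\[
0\to\cO(-2)\to\cF\to\cO(b)\to0,
\]
and $H^0(\cF)=\ker\xi$. Write $\cF\cong\cO(\rho-2)\oplus\cO(b-\rho)$, where $1\le\rho\le\lfloor b/2\rfloor+1$. The second summand maps to $\cO(b)$ by a nonzero form of degree $\rho$, and $\xi$ annihilates all multiples of this form. So the classes $[\xi]$ with a given value of $\rho$ form a set of dimension at most $2\rho-1$. In particular, $\rho=\lfloor b/2\rfloor+1$ on a dense open set $\Omega$. There
\[
\cF\cong\cO(\lfloor b/2\rfloor-1)\oplus\cO(\lceil b/2\rceil-1).
\]

The space $L_\xi$ is the kernel of the connecting map $J\to\Ext^1(N,\cO(-2))=T^*$. It is therefore the image of $\Hom(N,\cF)$, and its codimension is
\[
b+1-\dim\Ext^1(N,\cF)=\sum_i\min(a_i+1,\rho).
\]
The function $\sum_i\min(a_i+1,\rho)-(2\rho-1)$ is concave in $\rho$. By \eqref{eq:split}, it is at least $2$ at $\rho=1$ and at $\rho=\lfloor b/2\rfloor$. Hence the union of the $L_\xi$ with $[\xi]\notin\Omega$ has codimension at least two in $J$. Over $\Omega$, the $L_\xi$ have codimension $b+1$ and form a vector bundle whose total space has dimension $\dim J-1$. It follows that $\delta\ne0$, that its zero set is irreducible, and that a general $\varphi$ in this set has corank one, with $[\xi]$ general in $\Omega$.

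Let $v$ span the kernel of such a $\varphi$. The derivative of $\delta$ at $\varphi$ is a nonzero multiple of $\psi\mapsto\xi(\psi(v))$. This is nonzero because $J\to T^*$ is surjective. Thus $\delta$ is reduced, which proves (1).

Our $\varphi$ comes from a general map $\widetilde\varphi\colon N\to\cF$. This map is surjective, since $N^*\otimes\cF$ is globally generated and $N$ has rank at least three. Its kernel has $h^0=1$ and $\chi=1$, so it is $\cO v\oplus\cO(-1)^k$ for some $k$. Therefore $N/\cO v$ is an extension of $\cF$ by $\cO(-1)^k$, and $\Ext^1(N/\cO v,\cF)=0$. Hence evaluation at $v$ is a surjection $\Hom(N,\cF)\to H^0(\cF)$. By the implicit function theorem, every $v'$ near $v$ is killed by a map near $\widetilde\varphi$. So the kernel map $L_\xi\dashrightarrow\PP(T)$ is dominant for general $\xi$, which proves (2).

For (3), let $v_i\in H^0(\cO(a_i))$ be a nonzero component of the given $v$. The space in question contains $v_i\cdot H^0(\cF(-a_i))$, which has dimension $b-2a_i$.
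\end{proof}

\subsection{Curves on divisors}

\begin{setup}\label{setup:curves}
Let $W$ be a smooth projective variety, $\cL$ a line bundle on $W$, and $V$ a finite-dimensional vector space with a linear map to $H^0(W,\cL)$. Let $M$ be an irreducible open subset of the Hilbert scheme of $W$. Assume that each $C\in M$ is a smooth rational curve with
\[
\deg\cL|_C=b,\qquad H^1(N_{C/W})=0,\qquad h^0(N_{C/W})=b+1,
\]
and that $V\to H^0(\cL|_C)$ is surjective.
\end{setup}

The spaces $E_C=H^0(\cL|_C)$ form a vector bundle on $M$. This gives a linear enumerative problem, whose solutions are the curves of $M$ contained in the divisor of $s\in V$. For $s\in\Lambda_C$, the derivative $d_Cs$ is induced by the normal derivative $N_{C/W}\to\cL|_C$ of $s$.

Let $K_C\subset\Lambda_C$ consist of the sections which lie in $\cI_C^2\otimes\cL$. Each $\kappa\in K_C$ has a quadratic part $\kappa_2\in H^0(\Sym^2N_{C/W}^*\otimes\cL)$. Up to a nonzero constant, the Hessian of $\kappa$ as a section of $E$ is $v\mapsto\kappa_2(v,v)$. Consider the following conditions on a general $C\in M$.
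\begin{itemize}
\item[(C1)] The bundle $N_{C/W}=\bigoplus\cO(a_i)$ satisfies $a_i+1\le\lfloor b/2\rfloor$ for all $i$.
\item[(C2)] The normal derivative $\Lambda_C\to\Hom(N_{C/W},\cL|_C)$ is surjective.
\item[(C3)] There are $\kappa\in K_C$ and $v\in H^0(N_{C/W})$ with $\kappa_2(v,v)\ne0$.
\end{itemize}

\begin{proposition}\label{prop:translate}
In Setup \ref{setup:curves}, conditions (C1)--(C3) imply (H1)--(H3). They imply (H4) for the trivial group if, in addition, a general $C$ satisfies one of the following:
\begin{itemize}
\item[(C4)] the set $\Bs(K_C)\setminus C$ is finite;
\item[(C4$'$)] $\Bs(\Lambda_C)=C$ and $b-2\max a_i\ge\dim W$.
\end{itemize}
\end{proposition}

\begin{proof}
By (C1) and (C2), the polynomial $\delta_C$ is the pullback of the polynomial $\delta$ of Lemma \ref{lem:P1} along a linear surjection. This gives (H1) and (H2). It also shows that the pair $(v_s,\xi_s)$ is general when $s\in R_C$ is general, so (C3) gives (H3).

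Suppose that for general $\xi$ there is a curve $C'\ne C$ in $M$ with $L_{C,\xi}\subset\Lambda_{C'}$. Then $C'\subset\Bs(L_{C,\xi})$. Since $K_C\subset L_{C,\xi}$, this contradicts (C4).

Now assume (C4$'$). The set of pairs $(p,[\xi])\in(W\setminus C)\times\Omega$ with $p\in\Bs(L_{C,\xi})$ has dimension at least $b+1$. So some point $p$ is paired with a set of classes $[\xi]$ of dimension at least $b+1-\dim W$. Let $\varepsilon\in\Lambda_C^*$ be evaluation at $p$. It is nonzero because $p\notin\Bs(\Lambda_C)$. Let $\widehat\Omega\subset U^*\setminus0$ be the cone over $\Omega$, and define
\[
\mu\colon(T\setminus0)\times\widehat\Omega\to\Lambda_C^*,\qquad \mu(v,\xi)(s)=\xi(d_Cs(v)).
\]
The form $\varepsilon$ vanishes on $L_{C,\xi}$ exactly when $\varepsilon=\mu(v,\xi)$ for some $v$. Hence
\[
\dim\mu^{-1}(\varepsilon)\ge b+2-\dim W .
\]
On the other hand, the annihilator of the image of $d\mu$ at $(v,\xi)$ is $\{s\in L_{C,\xi}:d_Cs(v)=0\}$. By Lemma \ref{lem:P1}(3), the map $\mu$ has rank at least $b+1+\dim W$ everywhere. Its source has dimension $2(b+1)$, so its fibers have dimension at most $b+1-\dim W$. This is a contradiction.
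\end{proof}

\section{Galois groups of rational curves on complete intersections}\label{sec:ci}

\subsection{Rational normal curves}
Let $C\subset\PP^n$ be a rational normal curve of degree $e$. Choose coordinates $x_0,\dots,x_e,y_1,\dots,y_{n-e}$ in which $C$ is given by $x_i=t^i$ and $y=0$. Its normal bundle in $\PP^n$ is
\[
N=N_1\oplus N_2,\qquad N_1=\cO(e+2)^{e-1},\qquad N_2=\cO(e)^{n-e},
\]
where $N_1$ is the normal bundle of $C$ in its span. Let $J_d\subset\Hom(N,\cO(de))$ be the space of normal derivatives of forms of degree $d$ vanishing on $C$. Part (1) of the next lemma is known (see \cite{Wahl}); we include the short proof.

\begin{lemma}\label{lem:rnc}
Let $d\ge2$.
\begin{enumerate}
\item If $d\ge3$, then $J_d=\Hom(N,\cO(de))$.
\item Let $0\le h\le e$, and let $v=(v_1,v_2)\in H^0(N(-h))$ be nonzero. If $v_2\ne0$ and $Z$ is its divisor of zeros, then $J_d\cdot v\supset H^0(\cO(de-h)(-Z))$. If $v_2=0$, then $\dim J_d\cdot v\ge(d-1)(e-1)$.
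\end{enumerate}
\end{lemma}

\begin{proof}
The forms $y_iP(x)$ give all of $\Hom(N_2,\cO(de))$. To treat $N_1$, identify $dx_i$ with $u^i$. Then $\Hom(N_1,\cO(de))$ consists of the polynomials $(u-t)^2P(t,u)$ with $\deg_uP\le e-2$ and $\deg_tP\le(d-1)e-2$. For $0\le i,j\le e-2$, the quadric
\[
x_ix_{j+2}-2x_{i+1}x_{j+1}+x_{i+2}x_j
\]
gives $P=t^iu^j+t^ju^i$.

(1) It suffices to treat $d=3$, since we can then multiply by forms in $x$. Cubics give all $t^a(t^iu^j+t^ju^i)$ with $0\le a\le e$. We need each monomial $t^ku^j$ with $k\le2e-2$ and $j\le e-2$. Taking $i=j$ gives those with $0\le k-j\le e$. If $k<j$, take $(a,i)=(0,k)$. If $k-j>e$, take $(a,i)=(e,k-e)$. In both cases the second monomial has already been obtained.

(2) Binary forms of degree $\alpha$ with no common zero generate all forms of degree at least $\max(\alpha,2\alpha-1)$. Apply this to the components of $v_2$ after removing their common factor. Since $\alpha\le e\le(d-1)e$, this gives the first assertion.

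Suppose that $v_2=0$. If $d\ge3$, part (1) gives
\[
\dim J_d\cdot v\ge h^0(\cO(de-e-2))=(d-1)e-1\ge(d-1)(e-1).
\]
If $d=2$, we use $P=g(t)g(u)$ with $\deg g\le e-2$. Its value on $v$ is $g(t)w_g(t)$, where the polynomial $w_g$ depends linearly on $g$ and is nonzero for general $g$. Since $g$ divides $gw_g$, the quadratic map $g\mapsto gw_g$ is generically finite. Its image therefore spans a space of dimension at least $e-1$.
\end{proof}

\subsection{Hypersurface sections}

\begin{theorem}\label{thm:sections}
Let $W\subset\PP^n$ be a smooth variety cut out, as a scheme, by forms of degree at most $d$. Let $M$ be an irreducible open subset of the Hilbert scheme of $W$, of dimension $de+1$, consisting of rational normal curves of degree $e$ with $H^1(N_{C/W})=0$. Let $V$ be the space of forms of degree $d$.

Then (C2) holds if $d\ge3$, conditions (C3) and (C4) hold if $d\ge4$, and (C1) holds if $d\ge5$. In particular, for $d\ge5$ the curves of $M$ on a general hypersurface of degree $d$ have full symmetric Galois group.
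\end{theorem}

\begin{proof}
We are in Setup \ref{setup:curves} with $b=de$. The bundle $N^*_{W/\PP^n}\otimes\cL$ is globally generated, so its restriction to $C$ has no $H^1$. Hence $\Hom(N,\cO(de))\to\Hom(N_{C/W},\cO(de))$ is surjective, and Lemma \ref{lem:rnc}(1) gives (C2).

The curve $C$ is cut out, as a scheme, by quadrics $Q$. For $d\ge4$, the space $K_C$ contains the forms $Q^2P$. These give (C3) and (C4).

Finally, $N_{C/W}$ is a subbundle of $N$. So $a_i\le e+2$, and $a_i\le1$ if $e=1$. This gives (C1) for $d\ge5$. The last assertion follows from Proposition \ref{prop:translate} and Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Complete intersections}
Assume \eqref{eq:vdim}, with $e\ge2$ and $r\ge4$. Then $r=ke+3$ for an integer $k\ge1$, and
\begin{equation}\label{eq:sum}
\sum_{j=1}^c(d_j-1)=r+1+k\ge e+5 .
\end{equation}
Let $W$ be a general complete intersection of degrees $d_1,\dots,d_{c-1}$, with $W=\PP^n$ if $c=1$.

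\begin{proposition}\label{prop:irreducible}
The rational normal curves of degree $e$ on $W$ form a nonempty irreducible variety of dimension $d_ce+1$, and they satisfy $H^1(N_{C/W})=0$.
\end{proposition}

\begin{proof}
We may assume $c\ge2$. Fix $C$. Put $J=\bigoplus_jJ_{d_j}$ and $m=h^0(N)=\sum_j(d_je+1)$. Each $\varphi\in J$ gives a map $H^0(N)\to\bigoplus_jH^0(\cO(d_je))$. Let $R\subset J$ be the zero set of its determinant. We claim that $R$ is an irreducible hypersurface.

The set $R$ is the image of
\[
\{([v],\varphi)\in\PP(H^0(N))\times J:\varphi(v)=0\}.
\]
We stratify this variety by $v$ and use Lemma \ref{lem:rnc}(2) with $h=0$.
\begin{itemize}
\item If $v_2$ has no zeros, then $v$ imposes $m$ conditions on $\varphi$. This stratum is irreducible of dimension $\dim J-1$.
\item The $v$ for which $v_2\ne0$ has $z\ge1$ zeros have codimension $z(n-e-1)$, and each imposes at least $m-cz$ conditions. This stratum has dimension at most $\dim J-1-z(r-e-1)\le\dim J-3$.
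\item The $[v]$ with $v_2=0$ form a space of dimension $(e-1)(e+3)-1$. By \eqref{eq:sum}, each imposes at least $(e-1)(e+5)$ conditions. This stratum has dimension at most $\dim J-3$.
\end{itemize}
The claim follows.

Write $J=J'\oplus J_{d_c}$. Let $B\subset J'$ be the locus where the map
\begin{equation}\label{eq:onto}
H^0(N)\to\bigoplus_{j<c}H^0(\cO(d_je))
\end{equation}
is not surjective. Then $B\times J_{d_c}\subset R$, so $B\ne J'$. This inclusion is strict, because $R$ contains $J'\times0$. Since $R$ is an irreducible hypersurface, $B$ has codimension at least two.

Let $V'$ be the space of tuples of forms of degrees $d_1,\dots,d_{c-1}$. Let $Y'\to\PP(V')$ be the incidence variety, which is a projective bundle over the space of rational normal curves of degree $e$. The map $Y'\to\PP(V')$ is smooth exactly where \eqref{eq:onto} is surjective. It is therefore smooth along a general line in the fiber of $Y'$ over $C$. In particular it is dominant, and by Proposition \ref{prop:line}(1) its general fiber is irreducible. This fiber has dimension $d_ce+1$. By generic smoothness, \eqref{eq:onto} is surjective at each of its points, which means that $H^1(N_{C/W})=0$.
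\end{proof}

\begin{theorem}\label{thm:ci}
Assume \eqref{eq:vdim}, with $e\ge2$, $r\ge4$ and $d_c\ge3$. A general complete intersection of degrees $d_1,\dots,d_c$ contains a finite nonzero number of rational normal curves of degree $e$, and their Galois group is the full symmetric group.
\end{theorem}

\begin{proof}
It suffices to obtain the full symmetric group by fixing $W$ and varying the last equation. By Proposition \ref{prop:irreducible}, Theorem \ref{thm:sections} applies with $d=d_c$. This finishes the case $d\ge5$. It remains to check (C1) for $d=3,4$, and (C3) and (C4) for $d=3$.

The variety $Y'$ is irreducible, so we may check these conditions by fixing $C$ and taking $W$ general among the complete intersections containing it. Its normal derivative is then a general element $\varphi\in J'$, with kernel $N_{C/W}$. Put
\[
\sigma=\sum_{j<c}(d_j-1)=r+k+2-d .
\]

\emph{Condition (C1).} We have $\sigma\ge r-1\ge3$. We show that $H^0(N_{C/W}(-e))=0$, using Lemma \ref{lem:rnc}(2) with $h=e$. The space $\PP(H^0(N(-e)))$ has dimension $n+2e-4$. A vector with $v_2\ne0$ imposes $\sigma e+c-1$ conditions on $\varphi$, and
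\[
(\sigma e+c-1)-(n+2e-4)\ge(r-3)(e-1)>0 .
\]
The vectors with $v_2=0$ form a projective space of dimension $3(e-1)-1$, and each imposes at least $\sigma(e-1)\ge3(e-1)$ conditions. So a general $\varphi$ kills no nonzero vector. Hence $a_i+1\le e\le\lfloor de/2\rfloor$.

\emph{Condition (C3) for $d=3$.} Now $\sigma\ge e+3$. Each point of $\PP(H^0(N_1))$, a space of dimension $(e-1)(e+3)-1$, imposes at least $\sigma(e-1)$ conditions on $\varphi$. Thus every nonzero $v\in H^0(N_{C/W})$ has $v_2\ne0$. We can take $\kappa=y_i^2x_0$ for a suitable $i$.

\emph{Condition (C4) for $d=3$.} The space $K_C$ contains the cubics $y_i^3$. When $e\ge4$, it also contains the maximal minors of the $3\times(e-1)$ Hankel matrix $(x_{i+j})$, which cut out the secant variety of $C$ in its span. So, for all $e$, the base locus of $K_C$ lies in a fixed variety of dimension at most three. Since $2(c-1)\ge\sigma\ge5$, the variety $W$ is defined by at least three equations. Each is general in a linear system with base locus $C$. So $W$ meets this variety in only finitely many points outside $C$.
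\end{proof}

To pass from rational normal curves to all smooth rational curves, we use the theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}: the ideal sheaf of an integral curve of degree $e$ spanning a $\PP^k$ is $(e+2-k)$-regular. In particular, every smooth rational curve of degree $e$ imposes $de+1$ independent conditions on forms of degree $d\ge\max(1,e-2)$.

\begin{corollary}
In Theorem \ref{thm:ci}, suppose that $d_1\ge e-2$. This always holds for hypersurfaces. Then every smooth rational curve of degree $e$ on the general complete intersection is a rational normal curve.
\end{corollary}

\begin{proof}
The incidence variety is a projective bundle over the irreducible variety of smooth rational curves of degree $e$. By \eqref{eq:vdim}, no proper closed subset of it dominates the space of equations. For a hypersurface we have $d_1>n>e$.
\end{proof}

\section{Galois groups of rational curves on the quintic threefold}\label{sec:quintic}

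For $e\ge5$, a rational curve of degree $e$ in $\PP^4$ is not a rational normal curve. The following result replaces Lemma \ref{lem:rnc}. It is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:vanishing}
Let $C\subset\PP^4$ be a general smooth rational curve of degree $5$, $6$ or $7$. Then $H^1(\PP^4,\cI_C^2(5))=0$, and some quintic form lies in $\cI_C^2$ but not in $\cI_C^3$.
\end{proposition}

\begin{theorem}\label{thm:quintic}
For $2\le e\le7$, the smooth rational curves of degree $e$ on a general quintic threefold have full symmetric Galois group.
\end{theorem}

That these curves form a nonempty finite set is due to Katz \cite{Katz}.

\begin{proof}
Let $M$ be the irreducible variety of smooth rational curves of degree $e$ in $W=\PP^4$. By \cite{GLP}, we are in Setup \ref{setup:curves} with $b=5e$. The curves on a general quintic therefore lie in any prescribed dense open subset of $M$. For $e\le4$, a general member of $M$ is a rational normal curve, and Theorem \ref{thm:sections} applies.

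Let $e=5,6,7$. By a theorem of Sacchiero \cite{Sac}, the degrees of the summands of the normal bundle of a general nondegenerate rational curve differ by at most one. Hence $\max a_i=\lceil(5e-2)/3\rceil$, which gives the following values.
\begin{center}
\begin{tabular}{c|cccc}
$e$ & $b$ & $\max a_i$ & $\lfloor b/2\rfloor$ & $b-2\max a_i$\\ \hline
5 & 25 & 8 & 12 & 9\\
6 & 30 & 10 & 15 & 10\\
7 & 35 & 11 & 17 & 13
\end{tabular}
\end{center}
So (C1) holds. The vanishing in Proposition \ref{prop:vanishing} gives (C2). Its second assertion gives (C3), because the normal bundle is globally generated. By \cite{GLP}, a nondegenerate $C$ is cut out by quintics, so (C4$'$) holds. Now apply Proposition \ref{prop:translate} and Theorem \ref{thm:criterion}.
\end{proof}

This is the full range of conditions (C2) and (C3) for the quintic. Indeed, if (C2) holds then $\dim K_C=120-15e$, and (C3) requires $K_C\ne0$.

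\section{Galois groups of rational curves on symmetric hypersurfaces}\label{sec:equivariant}

\begin{theorem}\label{thm:equivariant}
Let $G$ be a finite group, and let $e\ge1$ and $j\ge3$. Let $A$ be a representation of $G$ of dimension $n+1$ containing $j(e+1)$ copies of the regular representation. Suppose that $(n+1-d)e+n-4=0$.

Then the $G$-independent rational normal curves of degree $e$ on the hypersurface of a general form in $V=(\Sym^dA^*)^G$ make up $q$ orbits, with $j\le q<\infty$. Their Galois group contains the kernel of $G\wr S_q\to G^{\mathrm{ab}}$.
\end{theorem}

\begin{proof}
We have $n\ge5$, so $d\ge n+2\ge7$. Let $M$ be the variety of $G$-independent rational normal curves of degree $e$. It is a nonempty open subset of the variety of all rational normal curves of degree $e$, and $G$ acts freely on it.

Let $C\in M$, and let $A_C\subset A$ be its span. Choose coordinates adapted to a $G$-stable decomposition $A=\bigoplus_ggA_C\oplus A'$. By Lemma \ref{lem:rnc}(1), every section of $\cO_{\PP^n}(d)/\cI_C^2(d)$ is represented by a form $P$. We may discard the monomials of degree at least two in the coordinates vanishing on $A_C$. Then $P$ has degree at least $d-1$ in the coordinates of $A_C$. For $g\ne1$, the form $gP$ therefore lies in $\cI_C^2$. So the invariant form $\sum_ggP$ represents the same section.

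This shows that we are in Setup \ref{setup:curves}, and that (C2) holds. Condition (C1) holds as in Theorem \ref{thm:sections}. For (C3), take $\kappa=\sum_gg(y^2x^{d-2})$, where $x$ is a coordinate of $A_C$ and $y$ is a coordinate vanishing on $A_C$. The terms with $g\ne1$ lie in $\cI_C^3$. By Proposition \ref{prop:translate}, conditions (H1)--(H3) hold.

For (H4), let $C'\in M$ lie outside the orbit of $C$. Choose a vector $p\in A$ representing a point of $C'$ which is not on $\bigcup_ggC$. This union is cut out by quadrics, since it consists of rational normal curves with independent spans. So there is a quadric $Q$ containing it with $Q(p)\ne0$. The vectors $gp$ are linearly independent, so there is a linear form $\lambda$ with $\lambda(p)\ne0$ and $\lambda(gp)=0$ for $g\ne1$. The form
\[
\sum_gg(Q^2\lambda^{d-4})
\]
lies in $K_C\subset L_{C,\xi}$ and does not vanish at $p$. This proves (H4).

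Finally, choose $j$ curves in $M$ such that the spans of all their translates are independent. The averaging argument above produces an invariant form which vanishes on all of them, with arbitrarily prescribed normal derivatives. By Lemma \ref{lem:P1}(1), we can make each of them a nondegenerate zero. Such zeros persist under small perturbations, so $q\ge j\ge3$. Theorem \ref{thm:criterion} now applies.
\end{proof}

\section{Consequences for formulas in radicals}\label{sec:radicals}

In each of our theorems the Galois group is transitive and surjects onto $S_q$. So when $q\ge5$, none of the curves can be expressed in radicals in terms of the coefficients of the defining equations. In particular, the solvability found in \cite{BLR} for symmetric cubic surfaces does not extend to lines on symmetric hypersurfaces of higher dimension, for any group $G$.

For the quintic in degrees $e\ge8$ we have not determined the Galois group. Radicals can still be ruled out, by a specialization argument of the kind that P\'al used for curves \cite{Pal}.

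\begin{proposition}
Let $d\ge\max(5,n+1)$, and let $X\subset\PP^n_K$ be the generic hypersurface of degree $d$, where $K$ is the function field of the space of hypersurfaces. Then no rational curve on $X$, of any degree, is defined over a solvable extension of $K$.
\end{proposition}

\begin{proof}
The normalization of such a curve is a conic, which has a point over a further quadratic extension. So it suffices to show that $X$ has no point over a solvable Galois extension of $K$.

Let $k$ be the function field of the subvariety of unions of $d$ hyperplanes. The space of hypersurfaces is smooth, so $K$ has a valuation centered at the generic point of this subvariety, with residue field $k$. A solvable point of $X$ specializes to a point of the generic union of hyperplanes, defined over a solvable Galois extension $k'/k$. The Galois group of the $d$ hyperplanes over $k$ is $S_d$. Over $k'$ it contains $A_d$, and so is transitive. The point must then lie on all $d$ hyperplanes. This is impossible, since they are in general position and $d>n$.
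\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:vanishing}}\label{app}

The schemes defined by $\cI_C^2$ form a flat family as $C$ varies among smooth rational curves of degree $e$. The summands of $N_{C/\PP^4}$ are positive with total degree $5e-2$, so the sheaves $\cO_{\PP^4}(5)/\cI_C^2(5)$ have no $H^1$. Hence the vanishing of $H^1(\cI_C^2(5))$ is an open condition, and where it holds the spaces $H^0(\cI_C^2(5))$ form a vector bundle. It therefore suffices to prove both assertions for one curve of each degree. We find these curves on a Bordiga surface.

Let $S$ be the blowup of $\PP^2$ at ten general points $p_1,\dots,p_{10}$. Let $L$ be the class of a line, and let $E_i$ be the exceptional curves. The class $H=4L-\sum E_i$ embeds $S$ in $\PP^4$, and its ideal sheaf has a resolution
\[
0\to \mathcal A\to \mathcal B\to\cI_S\to0,\qquad \mathcal A=\cO_{\PP^4}(-4)^3,\quad \mathcal B=\cO_{\PP^4}(-3)^4;
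\]
see \cite{Okonek}. Put $k=8-e\in\{1,2,3\}$. Let $C$ be a general member of $|2L-E_1-\dots-E_k|$. It is a smooth rational curve of degree $e$.

In local coordinates with $\cI_S=(x,y)$ and $\cI_C=(x,y,z)$, one checks that the filtration $\cI_S^2\subset\cI_S\cI_C\subset\cI_C^2$ has successive quotients $N_S^*(-C)$ and $\cO_S(-2C)$. So $H^1(\cI_C^2(5))=0$ follows from the three vanishing statements below.

\smallskip
\emph{Step 1: $H^1(\cI_S^2(5))=0$.} Since $S$ is a local complete intersection, there is a resolution
\[
0\to\textstyle\bigwedge^2\mathcal A\to \mathcal A\otimes \mathcal B\to\Sym^2\mathcal B\to\cI_S^2\to0 .
\]
Line bundles on $\PP^4$ have no $H^1$, $H^2$ or $H^3$, which gives the claim.

\smallskip
\emph{Step 2: $H^1(N_S^*(5H-C))=0$.} There is an exact sequence
\[
\cO_S(H-C)^3\to\cO_S(2H-C)^4\to N_S^*(5H-C)\to0 .
\]
So it suffices to show that $H^2(\cO_S(H-C))=0$ and $H^1(\cO_S(2H-C))=0$. The first follows from Serre duality, since $(K_S-H+C)\cdot L<0$. For the second, we have
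\[
2H-C=6L-\sum_{i\le k}E_i-2\sum_{i>k}E_i .
\]
We must show that these base conditions on plane sextics are independent. It suffices to treat $k=1$, where there are $28$ conditions on a space of dimension $28$. The only sextic singular at the nine general points $p_2,\dots,p_{10}$ is twice the cubic through them. It misses $p_1$, so the conditions are independent.

\smallskip
\emph{Step 3: $H^1(\cO_S(5H-2C))=0$.} We have
\[
5H-2C=16L-3\sum_{i\le k}E_i-5\sum_{i>k}E_i ,
\]
and again it suffices to treat $k=1$. Let $S'$ be the blowup of $\PP^2$ at $p_2,\dots,p_{10}$. Let $\Gamma\subset S'$ be the strict transform of the smooth cubic through these points. Then $16L-5\sum_{i\ge2}E_i=L+5\Gamma$. Since $(L+j\Gamma)\cdot\Gamma=3$ for all $j$, restriction to the elliptic curve $\Gamma$ and induction on $j$ give $H^1(S',\cO(L+j\Gamma))=0$ for $j\ge0$.

It remains to show that a triple point at $p_1$ imposes six independent conditions on $|L+5\Gamma|$. It is enough to check this on the subsystem $|L+\Gamma|+4\Gamma$, where $h^0(L+\Gamma)=6$. The plane quartics with a triple point at $p_1$ form a vector space of dimension nine, so none passes through nine further general points. The six conditions are therefore independent.

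\smallskip
This proves the vanishing. By Steps 1 and 2, the restriction map
\[
H^0(\cI_C^2(5))\to H^0(\cO_S(5H-2C))
\]
is surjective. Its target has dimension at least $153-6-135=12$. The linear system $|5H-2C|$ depends only on the class of $C$, and $C$ is general in a moving linear system. So $C$ is not a fixed component of $|5H-2C|$. Hence some quintic in $\cI_C^2$ vanishes on $S$ to order exactly two along $C$, and this quintic does not lie in $\cI_C^3$. \qed

\end{document}
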